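\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\rr}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Serrin's problem for the infinity Laplacian without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the overdetermined problem of Buttazzo and Kawohl for the infinity Laplacian: a bounded $C^1$ domain carries a solution only if its cut locus equals its high ridge. This was known for convex domains. Our classification also covers continuous nonlinearities, unbounded domains and infinite boundary slope. The conclusion fails for Lipschitz domains, and we find the condition that replaces it on arbitrary bounded open sets. In every dimension, a bounded contractible solution domain of class $C^2$ is a ball.
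\end{abstract}
\maketitle

\section{Introduction and main results}

Serrin \cite{Se} proved that balls are the only smooth bounded domains $\Om\subseteq\rr^n$ in which
\begin{equation}\label{serrin}
-\mathcal Lu=1\text{ in }\Om,\qquad u=0\text{ on }\partial\Om,\qquad |\nabla u|=c\text{ on }\partial\Om
\end{equation}
can be solved with $\mathcal L=\Delta$. Weinberger \cite{We} reached the same conclusion by showing that the \emph{$P$-function} $|\nabla u|^2+2u/n$ is constant. His method has been extended to the $p$-Laplacian \cite{GL} and to general degenerate operators $\divv(A(|\nabla u|)\nabla u)$ \cite{FK,FGK}. Recently, Pozuelo and Verzellesi \cite{PV} treated the case $c=\infty$, where the gradient has no boundary values. Their idea is to apply the maximum principle for $P$ on regions bounded by interior level sets of $u$, and only afterwards to send the level to zero.

We use this idea for the infinity Laplacian and its normalized version,
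\[
\Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle,\qquad \Delta^N_\infty u=|\nabla u|^{-2}\Delta_\infty u,
\]
for which \eqref{serrin} was posed on $C^1$ domains by Buttazzo and Kawohl \cite{BK}. These operators have neither a divergence structure nor a strong comparison principle, and balls are not the only solution domains. Set
\[
d=\dist(\cdot,\rr^n\setminus\Om),\qquad R=\sup d,\qquad M=\{d=R\}.
\]
The set $M$ is the \emph{high ridge}. Let $\Sigma$ be the set of points of $\Om$ with more than one nearest boundary point, that is, where $d$ is not differentiable. Its closure is the \emph{cut locus}. One always has $M\subseteq\Sigma$, and $\Om$ is called \emph{stadium-like} if $\overline\Sigma=M\ne\emptyset$.

By \cite{BK,CF1}, problem \eqref{serrin} has a solution \emph{depending only on $d$} exactly when $\Om$ is stadium-like. Whether the existence of any solution forces $\Om$ to be stadium-like is stated as an open problem in \cite{CF1}. Crasta and Fragal\`a proved this for convex domains with an inscribed ball touching the boundary at two antipodal points \cite{CF2}, and then for all convex domains \cite{CF3}. To our knowledge, the nonconvex case has remained open, even in the plane.

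We settle it as a special case of a more general problem. From now on $n\ge2$, and $\Om$ is any open subset of $\rr^n$ other than $\emptyset$ and $\rr^n$. Let $f\in C^0([0,\infty))$ and $\beta\in C^0(0,\infty)$, and set
\[
\mathcal Lu=\beta(|\nabla u|)\Delta^N_\infty u,\qquad \Phi(p)=\int_0^p s\beta(s)\,ds,\qquad F(t)=\int_0^tf(\tau)\,d\tau .
\]
Writing $\Phi_\infty=\Phi(\infty)$, we assume throughout that
\begin{gather}
\beta>0\text{ and }\Phi<\infty\text{ on }(0,\infty),\tag{A1}\label{A1}\\
\Phi_\infty=\infty\quad\text{or}\quad f>0\text{ on }[0,\infty).\tag{A2}\label{A2}
\end{gather}
The choices $\beta(p)=p^2$ and $\beta\equiv1$ give $\Delta_\infty$ and $\Delta_\infty^N$, with no restriction on $f$. For $c\in(0,\infty]$, problem (P) consists of
\begin{gather}
-\mathcal Lu=f(u)\text{ and }u>0\text{ in }\Om,\qquad u=0\text{ in }\rr^n\setminus\Om,\tag{P1}\label{P1}\\
\sigma(y)\coloneqq\limsup_{x\to y}\frac{u(x)}{|x-y|}=c\qquad\text{for every }y\in\partial\Om.\tag{P2}\label{P2}
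\end{gather}
Condition \eqref{P2} requires no regularity, and it follows from the classical Neumann condition.

\begin{definition}\label{def}
A bounded function $u\in C^0(\rr^n)$, positive in $\Om$ and zero elsewhere, solves \eqref{P1} if the following hold.
\begin{itemize}
\item[(i)] If $\varphi\in C^2$ touches $u$ from above at $z\in\Om$ and $\nabla\varphi(z)\ne0$, then $-\mathcal L\varphi(z)\le f(u(z))$. The opposite inequality holds if such a $\varphi$ touches $u$ from below.
\item[(ii)] If $u$ equals a constant $t$ on a ball contained in $\Om$, then $f(t)=0$.
\end{itemize}
\end{definition}

The usual viscosity solutions for $\Delta_\infty$ and $\Delta_\infty^N$ satisfy (i) and (ii). If $u$ is smooth, the equation says that
\[
P=\Phi(|\nabla u|)+F(u)
\]
is constant along gradient lines. For $\Delta_\infty$ and $f\equiv1$, this is the $P$-function used in \cite{CF2}. A gradient line on which $P=e$ crosses the region between the levels $s<t$ in length
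\[
\ell_e(s,t)=\int_s^t\frac{d\tau}{\Phi^{-1}(e-F(\tau))},
\]
where $1/0=\infty$ and $1/\infty=0$. Given a solution of \eqref{P1}, we define
\[
e_*=\max_{[0,\sup u]}F,\qquad t_*=\min\{t\ge0:F(t)=e_*\},\qquad \rho=\ell_{e_*}(0,t_*),
\]
and we let $\phi$ be the inverse of $\ell_{e_*}(0,\cdot):[0,t_*]\to[0,\rho]$. Our first result shows that $\rho$ and $\phi$ are well defined, and it locates the points where the boundary slope is largest.

\begin{theorem}\label{thm_slope}
Let $u$ solve \eqref{P1}. Then $e_*\le\Phi_\infty$ and $\sup_{\partial\Om}\sigma=\Phi^{-1}(e_*)$. If $e_*>0$, the supremum is attained at $y\in\partial\Om$ if and only if there is a unit vector $\nu$ such that
\begin{equation}\label{segment}
d(y+s\nu)=s\quad\text{and}\quad u(y+s\nu)=\phi(s)\qquad\text{for }0\le s<\rho.
\end{equation}
\end{theorem}

In particular, $c=\infty$ requires $\Phi_\infty<\infty$, which is the analogue of the solvability condition in \cite{PV}. For the original problem we obtain a characterization with no assumption on the boundary.

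\begin{theorem}\label{thm_torsion}
Let $\Om$ be bounded, $f\equiv1$, and $\mathcal L=\Delta_\infty$ or $\Delta_\infty^N$. Then \textup{(P)} has a viscosity solution for some $c$ if and only if
\begin{equation}\label{inballs}
\dist(y,M)=R\qquad\text{for every }y\in\partial\Om.
\end{equation}
In that case $c=(3R)^{1/3}$ for $\Delta_\infty$, and $c=R$ for $\Delta_\infty^N$.
\end{theorem}

Condition \eqref{inballs} does not imply that $\Om$ is stadium-like. For $0<|a|<1$, the Lipschitz domain $B_1(a)\cup B_1(-a)$ has $R=1$ and satisfies \eqref{inballs}, while the origin belongs to $\Sigma\setminus M$. Re-entrant corners of this kind are the only obstruction. They are excluded by the following condition:
\begin{equation}\tag{U}\label{U}
\begin{gathered}
\text{for each $y\in\partial\Om$ there is at most one unit vector $\nu$}\\
\text{such that $B_s(y+s\nu)\subseteq\Om$ for some $s>0$.}
\end{gathered}
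\end{equation}
It holds if $\Om$ is of class $C^1$, if $\Om$ is convex, or if $\nabla u$ extends continuously to $\partial\Om$ with $|\nabla u|=c<\infty$ there. The following is our main result.

\begin{theorem}\label{thm_main}
Let $u$ solve \textup{(P)}, and assume \eqref{U}. Then $\Phi(c)=e_*$, the cut locus is contained in $\{d\ge\rho\}$, and $u=\phi(d)$ on $\{d<\rho\}$. Moreover:
\begin{itemize}
\item[(a)] if $\rho=\infty$, then $\rr^n\setminus\Om$ is convex;
\item[(b)] if $\rho<\infty$ and $f(t_*)\neq0$, then $\Om$ is stadium-like, $R=\rho$, and $u=\phi(d)$ in $\Om$.
\end{itemize}
\end{theorem}

Since $\rho\le R$ by \eqref{segment}, case (b) applies whenever $\Om$ is bounded and $f>0$. Taking $f\equiv1$ solves the problem of \cite{BK,CF1}.

For $\Delta_\infty^N$ and locally Lipschitz $f$, one of (a) and (b) always applies, because $f(t_*)=0$ then gives $\rho=\infty$. In general there is a third case, $\rho<\infty$ and $f(t_*)=0$, in which the shape of $\Om$ is not rigid: $\phi(\min\{d,\rho\})$ solves (P) on every large dilate of a bounded $C^2$ domain.

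With one more derivative on the boundary we recover Serrin's conclusion.

\begin{theorem}\label{thm_ball}
In case \textup{(b)} of Theorem \ref{thm_main}, assume that $\Om$ is of class $C^2$. Then each component of $M$ is a $C^2$ submanifold without boundary, and $\Om=\{\dist(\cdot,M)<R\}$. If $\Om$ is also bounded and contractible, then $\Om$ is a ball and $u$ is radial.
\end{theorem}

The geometric part of this statement was known for planar domains and for convex domains \cite{CF4}. A Riemannian analogue in the analytic category is due to Omori \cite{Om}. Spherical shells show that simple connectivity is not enough when $n\ge3$.

The method also applies to \emph{infinity ground states} \cite{JLM}. For bounded $\Om$, these are the positive viscosity solutions $u\in C^0(\overline\Om)$ of
\begin{equation}\label{ground}
\min\{|\nabla u|-u/R,\,-\Delta_\infty u\}=0\text{ in }\Om,\qquad u=0\text{ on }\partial\Om.
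\end{equation}

\begin{theorem}\label{thm_ground}
Let $\Om$ be bounded, and let $u$ be an infinity ground state with $\max u=R$. Assume that
\begin{itemize}
\item[(i)] $\sigma$ is constant on $\partial\Om$ and \eqref{U} holds, or
\item[(ii)] $u$ is infinity harmonic in $\Om\setminus\{u=R\}$.
\end{itemize}
Then $u=d$ and $\Om$ is stadium-like.
\end{theorem}

Case (i) was known for variational ground states on convex domains \cite{CF5}. Case (ii) answers a question of Brustad, Lindgren and Lindqvist \cite[Section 7]{BLL}: the infinity harmonic potential of the high ridge can be a ground state only in a stadium-like domain.

Let us describe the proofs. In \cite{PV} the gradient is unavailable at the boundary. Here we have no interior regularity either, so we never evaluate $P$ at a point. We express bounds on $P$ by comparing $\ell_e(s,t)$ with distances to level sets, and we prove a maximum principle on the region between two levels. This is a form of comparison with cones, introduced in \cite{CEG} and extended to inhomogeneous equations in \cite{LW1,LW2,PSSW}. Applying it above a positive level, which then tends to zero as in \cite{PV}, gives the bound $P\le e_*$, of Modica type \cite{Mo}. In place of the Poho\v{z}aev identity we use a reverse inequality, obtained by descending through the level sets from the top. Where the two bounds meet, the shortest path from the boundary to the level $t_*$ is a straight gradient line. This is \eqref{segment}.

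\section{Proofs}

\subsection*{Preliminary results}
We first verify the two claims made above about classical boundary conditions. Suppose that $u$ is $C^1$ in $\Om$ near $y\in\partial\Om$, and that $|\nabla u(x)|\to c$ as $x\to y$. Integration from $x$ to a nearest boundary point gives $\sigma(y)\le c$. Let $0<\lambda<c$, let $s$ be small, and let $x\in\Om\cap B_s(y)$. The maximum of $u-\lambda|\cdot-x|$ over $\overline{B_s(y)}$ is positive. It is attained on $\partial B_s(y)$, since $|\nabla u|>\lambda$ in $\Om\cap B_s(y)$. Letting $x\to y$ gives $\max_{\partial B_s(y)}u\ge\lambda s$. Hence $\sigma(y)=c$.

Suppose in addition that $\nabla u$ has a limit $p$ at $y$, and that $B_s(y+s\nu)\subseteq\Om$. Positivity of $u$ gives $\langle p,v\rangle\ge0$ whenever $\langle\nu,v\rangle>0$. Thus $\nu=p/c$, which proves \eqref{U}.

In the rest of this subsection $u$ solves \eqref{P1}. By \eqref{A1}, $\Phi$ is a $C^1$ diffeomorphism of $(0,\infty)$ onto $(0,\Phi_\infty)$. We begin with the maximum principle between two levels.

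\begin{proposition}\label{prop_max}
Let $0\le s<t$, let $g\in C^1([s,t])$ be positive, and let $G'=1/g$. Let $U\subseteq\{s<u<t\}$ be open and nonempty, and let $x\notin U$.
\begin{itemize}
\item[(i)] If $\Phi(g)+F$ is nonincreasing, the maximum of $G(u)-|\cdot-x|$ over $\overline U$ is attained on $\partial U$.
\item[(ii)] If $\Phi(g)+F$ is nondecreasing, the minimum of $G(u)+|\cdot-x|$ over $\overline U$ is attained on $\partial U$.
\end{itemize}
\end{proposition}

\begin{proof}
The extrema exist because $G(u)$ is bounded, and the conclusions are stable under uniform convergence of $G$.

In (i) we may therefore replace $g(\tau)$ by $\Phi^{-1}(\Phi(g(\tau))-\eps\tau)$ and assume that $(\Phi(g)+F)'<0$. Suppose that the maximum $m$ is attained at $z\in U$. The function $\psi=G^{-1}$ is $C^2$, with $\psi'=g(\psi)$ and $\psi''=(gg')(\psi)$. Since $z\ne x$, the function $\varphi=\psi(m+|\cdot-x|)$ is $C^2$ near $z$, and it touches $u$ from above there. With $g$ evaluated at $u(z)$,
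\[
|\nabla\varphi(z)|=g>0,\qquad \mathcal L\varphi(z)=\beta(g)gg'=(\Phi(g))'.
\]
Definition \ref{def} gives $(\Phi(g)+F)'\ge0$ at $u(z)$, a contradiction.

For (ii), reverse the sign of $\eps$ and use $\psi(m-|\cdot-x|)$, where $m$ is the minimum. This function touches $u$ from below.
\end{proof}

We call $e$ \emph{admissible} on $[s,t]$ if $0<e-F<\Phi_\infty$ on $[s,t]$. In that case both parts of Proposition \ref{prop_max} apply to $g=\Phi^{-1}(e-F)$ and $G=\ell_e(s,\cdot)$. The next result is the lower bound for $P$.

\begin{proposition}\label{prop_descent}
Let $0<e_0\le e_*$, let $t_0$ be the first point where $F=e_0$, and let $x$ satisfy $u(x)\ge t_0$. Let $V$ be a nonempty union of components of $\{0<u<t_0\}$, and set
\[
r(\tau)=\dist\big(x,\overline V\cap\{u\le\tau\}\big)\in(0,\infty],\qquad 0\le\tau<t_0 .
\]
Then $e_0\le\Phi_\infty$, and
\begin{equation}\label{descent}
r(0)\le r(b)+\ell_{e_0}(0,b)\qquad\text{for }0<b<t_0.
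\end{equation}
\end{proposition}

When $V=\{0<u<t_0\}$, continuity of $u$ shows that $r(\tau)=\dist(x,\{u\le\tau\})$. In this case $r$ is finite and strictly decreasing, and $r(0)=d(x)$.

\begin{proof}
Let $0\le a<b<t<t_0$, let $g$ and $G$ be as in Proposition \ref{prop_max}(ii) on $[a,t]$, and set $h=r+G$. We claim that
\begin{equation}\label{quasi}
h(b)\ge\min\{h(a),h(t)\}.
\end{equation}
Take $z\in\overline V$ with $u(z)\le b$. If $u(z)\le a$, then $|z-x|+G(b)\ge h(a)$. Otherwise $z$ belongs to $U=V\cap\{a<u<t\}$, whose boundary lies in $\overline V\cap(\{u=a\}\cup\{u=t\})$. Proposition \ref{prop_max}(ii) then gives
\[
|z-x|+G(b)\ge|z-x|+G(u(z))\ge\min\{h(a),h(t)\}.
\]
Taking the infimum over $z$ proves \eqref{quasi}.

Call $t$ a \emph{record} if $F\le F(t)$ on $[0,t]$. For $t_1<t_0$, every value between $\max_{[0,t_1]}F$ and $e_0$ is taken at a record in $(t_1,t_0)$. Since $F$ is locally Lipschitz, these records have positive measure. The function $r$ is monotone, and it is finite near $t_0$ because $V\ne\emptyset$. So there are records $t$ arbitrarily close to $t_0$ at which $r$ has a finite derivative.

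Fix such a $t$. Choose $e\in(F(t),e_0)$ so close to $F(t)$ that
\[
e-F(t)<\Phi_\infty\qquad\text{and}\qquad \frac1{\Phi^{-1}(e-F(t))}>|r'(t)|.
\]
Suppose that $e$ is admissible on $[a,t]$, and let $a<b<t$. The function $h=r+\ell_e(a,\cdot)$ has positive left derivative at $t$, so $h(\tau)<h(t)$ for some $\tau\in(b,t)$. Applying \eqref{quasi} to $b<\tau<t$ gives $h(b)\le h(\tau)<h(t)$. Applying it to $a<b<t$ then gives $h(a)\le h(b)$, that is,
\begin{equation}\label{descent2}
r(a)\le r(b)+\ell_e(a,b).
\end{equation}
If $e_0\le\Phi_\infty$, then $e$ is admissible on $[0,t]$ by \eqref{A2}. Take $a=0$ and let $t\to t_0$. Then $e\to e_0$, and \eqref{descent} follows.

It remains to exclude $e_0>\Phi_\infty$. In that case $f>0$. We may take $V=\{0<u<t_0\}$ and choose $t$ with $F(t)>\Phi_\infty$. Every positive constant $g$ is allowed in \eqref{quasi}, and choosing it so that $h$ has equal values at the two endpoints shows that $r$ is concave. Let $s\in(0,t)$ solve $F(s)=e-\Phi_\infty$. For $s<a<b<t$, the value $e$ is admissible on $[a,t]$. Concavity and \eqref{descent2} give
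\[
0<\frac{r(0)-r(s)}{s}\le\frac{r(a)-r(b)}{b-a}\le\frac1{\Phi^{-1}(e-F(b))}.
\]
The right-hand side tends to zero as $b\to s$, a contradiction.
\end{proof}

If $0<e_0<e_*$, then $t_0<\sup u$, so a point $x$ as in Proposition \ref{prop_descent} exists. Therefore $e_*\le\Phi_\infty$. We can now prove the upper bound for $P$.

\begin{proposition}\label{prop_upper}
If $x,z\in\rr^n$ and $u(x)<u(z)$, then
\begin{equation}\label{upper}
\ell_{e_*}(u(x),u(z))\le|x-z|.
\end{equation}
Consequently $w=\ell_{e_*}(0,\min\{u,t_*\})$ is $1$-Lipschitz on $\rr^n$, and $w\le d$.
\end{proposition}

\begin{proof}
Assume first that $\delta=u(x)>0$. By \eqref{A2} and $e_*\le\Phi_\infty$, each $e>e_*$ close to $e_*$ is admissible on $[\delta,t]$ for some $t>\sup u$. Apply Proposition \ref{prop_max}(i) to $U=\{u>\delta\}$, whose boundary lies in the interior level set $\{u=\delta\}$. We obtain $\ell_e(\delta,u(z))\le|x-z|$, and \eqref{upper} follows by monotone convergence as $e\downarrow e_*$.

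If $u(x)=0$, replace $x$ by a point of the segment $[x,z]$ where $u=\delta$, and let $\delta\to0$. The last assertion follows because $w=0$ outside $\Om$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm_slope}}
We have seen that $e_*\le\Phi_\infty$. Set $c_*=\Phi^{-1}(e_*)\in[0,\infty]$. Since $\ell_{e_*}(0,t)/t\to1/c_*$ as $t\to0$, inequality \eqref{upper} gives $\sigma\le c_*$. We may thus assume that $e_*>0$.

Let $0<e_0<e_*$. Take $x$ as in Proposition \ref{prop_descent}, with $V=\{0<u<t_0\}$, and let $y$ be a boundary point nearest to $x$. For small $b$, let $z\in[x,y]$ satisfy $|z-y|=\ell_{e_0}(0,b)$. By \eqref{descent} we have $|z-x|\le r(b)$, so $u(z)\ge b$. Hence
\[
\sigma(y)\ge\lim_{b\to0}\frac b{\ell_{e_0}(0,b)}=\Phi^{-1}(e_0).
\]
Letting $e_0\to e_*$ proves that $\sup\sigma=c_*$.

If \eqref{segment} holds, then $\sigma(y)\ge\lim_{s\to0}\phi(s)/s=c_*$. Conversely, let $\sigma(y)=c_*$ and $0<t<t_*$. We claim that
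\begin{equation}\label{reach}
\dist(y,\{u\ge t\})\le\ell_{e_*}(0,t).
\end{equation}
Suppose not. Since $\max_{[0,t]}F<e_*$, there is $e<e_*$ which is admissible on $[0,t]$ and satisfies $\ell_e(0,t)<\dist(y,\{u\ge t\})$. Then $\ell_e(0,u)-|\cdot-y|\le0$ on the boundary of $U=\{0<u<t\}$. By Proposition \ref{prop_max}(i) the same holds in $U$. This gives $\sigma(y)\le\Phi^{-1}(e)<c_*$, a contradiction.

By \eqref{reach} there is $z_t$ with $|z_t-y|\le\ell_{e_*}(0,t)\le w(z_t)$. As $w$ is $1$-Lipschitz and $w(y)=0$, both inequalities are equalities, and $w$ grows with unit speed along $[y,z_t]$. Let $\nu$ be a limit point of the directions of these segments as $t\to t_*$. Then $w(y+s\nu)=s$ for $0\le s<\rho$. Since $w\le d\le|\cdot-y|$, this is \eqref{segment}. \qed

\subsection*{Proof of Theorem \ref{thm_torsion}}
On any bounded open set, the equation $-\mathcal Lu=1$ has a unique viscosity solution $u\in C^0(\overline\Om)$ vanishing on $\partial\Om$; see \cite{LW1} for $\Delta_\infty$ and \cite{LW2,PSSW} for $\Delta^N_\infty$. Testing with constants shows that $u$ has no local minimum in $\Om$. In particular $u>0$ in $\Om$, and its extension by zero solves \eqref{P1}. Here $F(t)=t$ and $e_*=t_*=\max u$.

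Given $x\in\Om$, apply Proposition \ref{prop_descent} with $e_0=t_0=u(x)$ and $V=\{0<u<t_0\}$. As $x$ is not a local minimum, $r(b)\to0$ when $b\to t_0$. Thus
\[
w(x)\le d(x)\le\int_0^{u(x)}\frac{d\tau}{\Phi^{-1}(\tau)}\le\int_0^{\max u}\frac{d\tau}{\Phi^{-1}(\tau)}=\rho .
\]
It follows that $R=\rho$ and $M=\{u=\max u\}=\{w=R\}$.

If \eqref{segment} holds at $y$, then $\dist(y,M)=R$. Conversely, if $x\in M$ and $|x-y|=R$, then $w$ grows with unit speed along $[y,x]$, so \eqref{segment} holds. By Theorem \ref{thm_slope}, $\sigma$ is therefore constant exactly when \eqref{inballs} holds. In that case the substitution $\tau=\Phi(p)$ gives $R=\int_0^c\beta(p)\,dp$, which determines $c$. \qed

\subsection*{Proof of Theorem \ref{thm_main}}
By Theorem \ref{thm_slope}, $e_*=\Phi(c)>0$ and \eqref{segment} holds at every boundary point. Let $0<d(x)<\rho$, let $y$ be a boundary point nearest to $x$, and let $\nu$ be as in \eqref{segment}. The balls $B_{d(x)}(x)$ and $B_s(y+s\nu)$, $0<s<\rho$, lie in $\Om$ and have $y$ on their boundaries. By \eqref{U}, $x=y+d(x)\nu$. Hence $u(x)=\phi(d(x))$.

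If $y'$ is any boundary point nearest to $x$ and $d(x)<s<\rho$, then
\begin{equation}\label{unique}
s\le|y+s\nu-y'|\le|y+s\nu-x|+|x-y'|=s.
\end{equation}
Equality in the triangle inequality forces $y'=y$. Thus $\overline\Sigma\subseteq\{d\ge\rho\}$.

If $\rho=\infty$, every point of $\rr^n$ has a unique nearest point in the closed set $\rr^n\setminus\Om$. By Motzkin's theorem such a set is convex. This proves (a).

Assume now that $\rho<\infty$ and $f(t_*)\ne0$. Since $F<F(t_*)$ on $[0,t_*)$, we have $f(t_*)>0$. The definition of $e_*$ then forces $t_*=\sup u$. The set $\{d=\rho\}$ is nonempty by \eqref{segment}, and $u=t_*$ on it by continuity. Hence
\[
V=\{d>\rho\}\cap\{u<t_*\}
\]
is a union of components of $\{0<u<t_*\}$, and $\overline V\subseteq\Om$.

Suppose that $V\neq\emptyset$. Apply Proposition \ref{prop_descent} with $e_0=e_*$ and $x\in\{d=\rho\}$. We have $r(0)=\infty$, while $r(b)<\infty$ for $b$ near $t_*$. This contradicts \eqref{descent}. Therefore $u\equiv t_*$ on the open set $\{d>\rho\}$, which must be empty by Definition \ref{def}(ii). We conclude that $R=\rho$, $u=\phi(d)$ in $\Om$, and $\overline\Sigma=M$. \qed

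\subsection*{Proof of Theorem \ref{thm_ball}}
Let $\Gamma=\partial\Om$, let $\nu$ be its inner unit normal, and set $\pi(y)=y+R\nu(y)$. By \eqref{segment}, $\pi$ is a $C^1$ map of $\Gamma$ onto $M$. For $x\in M$, the fiber $\pi^{-1}(x)$ is the set of boundary points nearest to $x$. Fix a component $\Gamma_0$ of $\Gamma$. Let $k$ be the maximal rank of $d\pi$ on $\Gamma_0$, and let $O\subseteq\Gamma_0$ be the open set where the rank is $k$.

\emph{Step 1: local structure.} Let $y\in O$ and $x=\pi(y)$. By the rank theorem, a neighborhood of $y$ is $C^1$ diffeomorphic to $N\times D$, with $\pi$ as the first projection. Here $N\subseteq M$ is a $C^1$ submanifold of dimension $k$, and $D$ is a disc of dimension $n-1-k$.

For each $y'\in\pi^{-1}(x)$, the function $|y'-\cdot|^2$ on $N$ is minimal at $x$. Hence
\[
\pi^{-1}(x)\subseteq S_x\coloneqq\{x+v: v\perp T_xN,\ |v|=R\}.
\]
Comparing dimensions, the slice $\{x\}\times D$ is open in $S_x$. So it contains $n-k$ points $y_i$ for which the vectors $y_i-x$ are linearly independent. The slices $N\times\{\cdot\}$ through these points define a $C^1$ frame of the normal bundle of $N$ near $x$. After shrinking, $N$ is therefore of class $C^2$.

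Let $\mathrm{II}$ be the second fundamental form of $N$ at $x$. For $v\perp T_xN$, define a symmetric map $W_v$ on $T_xN$ by $\langle W_v\xi,\eta\rangle=\langle\mathrm{II}(\xi,\eta),v\rangle$. The second-order condition at the minimum above reads
\begin{equation}\label{second}
I-W_{y'-x}\ge0\qquad\text{for every }y'\in\pi^{-1}(x).
\end{equation}
Note that $T_xN\subseteq(y-x)^\perp=T_y\Gamma$. Differentiating the identity $\langle y-\pi(y),\eta(\pi(y))\rangle=0$, where $\eta$ is a tangent field on $N$, we get
\begin{equation}\label{inverse}
(I-W_{y-x})\,d\pi_y\,\xi=\xi\qquad\text{for every }\xi\in T_xN.
\end{equation}

\emph{Step 2: $\pi^{-1}(x)=S_x$.} If $k=n-1$, then $S_x$ has two points, and the claim follows from $M\subseteq\Sigma$.

Let $k<n-1$, and let $C$ be the component of $y$ in $\pi^{-1}(x)\cap O$. The germ of $N$ at $x$ is locally constant along $C$, hence constant. Thus $C$ is open in $S_x$, and \eqref{inverse} holds at all points of $C$ with the same $W$. By continuity it holds on $\overline C$, where $d\pi$ consequently has rank at least $k$. So $\overline C\subseteq O$, and $C$ is closed. As $S_x$ is connected, $C=S_x$.

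\emph{Step 3: $O=\Gamma_0$.} By Step 2, \eqref{second} applies both to $y$ and to $2x-y$. Since $W_v$ is linear in $v$, we obtain $0\le I-W_{y-x}\le2I$. By \eqref{inverse}, $|d\pi_y\xi|\ge|\xi|/2$ on a $k$-dimensional subspace of $T_y\Gamma$. This property passes to limits of points of $O$. Hence $O$ is closed, and $O=\Gamma_0$.

\emph{Step 4: conclusion.} Steps 1 and 2 now apply at every point of $\Gamma$. Let $x\in M$, with $N$ as in Step 1. By Step 2, $(x',v)\mapsto x'+v$ is a continuous bijection from the normal sphere bundle of $N$ of radius $R$ onto $\pi^{-1}(N)$. By invariance of domain, $\pi^{-1}(N)$ is open in $\Gamma$. If $x_j\in M$ and $x_j\to x$, the fibers $\pi^{-1}(x_j)$ are uniformly bounded and accumulate only in $\pi^{-1}(x)$. So $x_j\in N$ for large $j$, and $M$ coincides with $N$ near $x$.

Each $z\in\Om\setminus M$ has a unique nearest boundary point $y(z)$, which depends continuously on $z$. Moreover $|z-\pi(y(z))|=R-d(z)$. Hence $\Om=\{\dist(\cdot,M)<R\}$, and moving $z$ along the segment to $\pi(y(z))$ defines a deformation retraction of $\Om$ onto $M$.

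If $\Om$ is bounded and contractible, then $M$ is a compact contractible manifold without boundary. Its top homology with $\mathbb Z_2$ coefficients is nonzero, so $M$ is a point. Therefore $\Om$ is a ball and $u=\phi(d)$ is radial. \qed

\subsection*{Proof of Theorem \ref{thm_ground}}
We rescale so that $R=1$, extend $u$ by zero, and set $K=\{u=1\}$. By \eqref{ground}, a test function touching $u$ from above with $|\nabla\varphi|>u$ satisfies $\Delta_\infty\varphi\ge0$. So the proof of Proposition \ref{prop_max}(i) applies with $\beta\equiv1$, $f\equiv0$ and any constant $g=\lambda>t$. Take $\lambda>t>1$, argue as in Proposition \ref{prop_upper}, and let $\lambda\to1$. We find that $u$ is $1$-Lipschitz. In particular $u\le d$ and $K\subseteq M$.

\emph{Case (i).} The function $u$ has unit slope along a shortest segment from $K$ to $\partial\Om$. Hence $\sigma\equiv1$. Let $y\in\partial\Om$ and $0<t<1$, and suppose that $\dist(y,\{u\ge t\})>t$. Choose $\lambda\in(t,1)$ such that $t/\lambda$ is smaller than this distance. The maximum principle on $\{0<u<t\}$ gives $u\le\lambda|\cdot-y|$ there, contradicting $\sigma(y)=1$.

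As in the proof of Theorem \ref{thm_slope}, it follows that \eqref{segment} holds at every $y$, with $\rho=1$ and $\phi(s)=s$. The first two paragraphs of the proof of Theorem \ref{thm_main} now give $u=d$ and $\overline\Sigma=M$.

\emph{Case (ii).} We use two standard properties of an infinity superharmonic function $v$, namely a viscosity solution of $-\Delta_\infty v\ge0$; see \cite{Cr,CEG}. Let $Lv(x)=\lim_{s\to0}\operatorname{Lip}(v,B_s(x))$. If $\overline{B_s(x)}$ lies in the domain of $v$ and $x'$ minimizes $v$ on $\partial B_s(x)$, then
\begin{equation}\label{slopes}
Lv(x)\le\frac{v(x)-v(x')}{s}\le Lv(x').
\end{equation}
This applies to $u$ in $\Om$ and to $-u$ in $\Om\setminus K$. Also, $u$ can be touched from below at a dense set of points, so \eqref{ground} gives $Lu\ge u$ in $\Om$.

Let $z\notin K$, let $p\in K$ be nearest to $z$, and set $\omega=(z-p)/|z-p|$. We claim that
\begin{equation}\label{ray}
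u(p+s\omega)=1-s\qquad\text{for }0<s<1.
\end{equation}
Let $\eps=2^{-J}s$ with $J$ large, and let $x_0=p+\eps\omega$. Since $B_1(p)\subseteq\Om$, we have $B_\eps(x_0)\subseteq\Om\setminus K$. Applying \eqref{slopes} to $-u$ with radii tending to $\eps$ gives
\[
1-\eps\le u(x_0)\le Lu(x_0)\le\frac{1-u(x_0)}\eps .
\]
For $0\le j<J$, let $x_{j+1}$ minimize $u$ on $\partial B_{2^j\eps}(x_j)$. These balls lie in $\overline{B_s(p)}\subseteq\Om$. By induction, \eqref{slopes} gives $Lu(x_j)\ge1-\eps$ and
\begin{equation}\label{chain}
(1-\eps)2^j\eps\le1-u(x_j)\le|x_j-p|\le2^j\eps .
\end{equation}
Set $v_j=(x_j-p)/(2^j\eps)$. Then $v_0=\omega$, $1-\eps\le|v_j|\le1$, and $v_{j+1}$ is the midpoint of $v_j$ and a unit vector. By the parallelogram law,
\[
|v_{j+1}-v_j|^2=\tfrac12\big(1+|v_j|^2\big)-|v_{j+1}|^2\le2\eps .
\]
Therefore $|v_J-\omega|\le J\sqrt{2\eps}\to0$ as $J\to\infty$, and $x_J\to p+s\omega$. Passing to the limit in \eqref{chain} proves \eqref{ray}.

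By \eqref{ray}, $u=1-\dist(\cdot,K)$ on $\{\dist(\cdot,K)\le1\}$. On the remaining part of $\Om$, the positive function $u$ would be infinity harmonic with zero boundary values, so that part is empty. Hence each $z\in\Om\setminus K$ is interior to a segment of length one from $p\in K$ to $p+\omega\in\partial\Om$. Along this segment $d\le u\le d$, so $u=d$. The argument in \eqref{unique} shows that $z\notin\Sigma$. We conclude that $\overline\Sigma=K=M$. \qed

\end{document}
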